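\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sub}{\mathsf{S}}
\newcommand{\Sc}{\mathsf{S}_c}
\newcommand{\cl}{\mathfrak{c}}
\newcommand{\void}{\mathsf{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Joins of closed sublocales of a countable space]{A countable space whose joins of closed sublocales are not a coframe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Locale, frame, coframe, joins of closed sublocales, spatial locale}
\subjclass[2020]{18F70 (primary); 06D22, 54D10 (secondary)}

\begin{document}

\begin{abstract}
The joins of closed sublocales of a locale $L$ form a frame $\Sc(L)$. Picado, Pultr and Tozzi asked whether this frame must also be a coframe. Arrieta showed that it need not be, by an indirect argument involving weak subfitness and a non-spatial locale.

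We give a short direct proof that uses only the formula for joins of sublocales. Our counterexample is a topology on the finite sequences of natural numbers, so it is spatial, and we write down a countable meet for which the coframe law fails. The same reasoning recovers the results on Arrieta's original locale.
\end{abstract}

\maketitle

\section{Introduction}

For a locale $L$, let $\Sc(L)$ be the set of those sublocales that are joins of closed ones. Its study began with Picado, Pultr and Tozzi \cite{PPT}, who proved that it is a frame for every $L$, and a Boolean algebra exactly when $L$ is subfit. It also arises in work on essential extensions \cite{BP}, exact filters \cite{MPS}, canonical extensions \cite{JS} and Bruns--Lakser completions \cite{AS}.

Since $\Sc(L)$ lies in the coframe of all sublocales and has the same joins, one may wonder whether it is a coframe too. This question was raised in \cite{PPT} and settled by Arrieta \cite{Arrieta}, who proved that \emph{there is a locale $L$ for which $\Sc(L)$ is not a coframe}.

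Arrieta's example is a non-spatial frame $K$, built from the open and the regular open subsets of the real line by a construction taken from \cite{MS,PS}. The proof first shows that $\Sc(K)$ is weakly subfit, and then combines three earlier results: a weakly subfit frame that is a coframe is Boolean \cite{PP16}; if $\Sc(K)$ is Boolean, then $K$ is subfit \cite{PPT}; and $K$ is not subfit \cite{PS}.

The proof given here needs no separation axioms, no regular open sets and none of those three results. It also gives more, because the locale is the topology of a countable space. We know of no earlier spatial example. As recalled in \cite{Arrieta}, $\Sc(L)$ is a coframe whenever $L$ is $T_D$-spatial, so the $T_D$ hypothesis there cannot be dropped.

The idea is as follows. We topologize the tree of finite sequences of natural numbers so that the cones over the nodes of level $n$ are closed, and so that their join as sublocales is everything, although their union misses the lower levels. The sequences with a zero entry form a proper closed set. The level-$n$ cones not contained in this set have a join $T_n$, which together with it covers the locale. However, every sequence can be continued by a zero, and so no non-empty closed set lies in all the $T_n$.

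The ingredients of the topology are familiar. The cones form a closed subbase for de Brecht's space $S_0$ \cite{dB}, and condition (T2) below, taken alone, defines the Arhangel'ski\u{\i}--Franklin space $S_\omega$ \cite{AF}. Our topology lies between these two. The use of a proper join of closed sublocales that covers the locale together with one more closed sublocale comes from \cite[Proposition~3.2]{Arrieta}.

Section~\ref{sec:prel} fixes notation and records the formula that we use. The theorem is proved in Subsection~\ref{sub:tree}. Subsection~\ref{sub:K}, which is not needed for it, treats the frame $K$ in the same way.

\section{Preliminaries}\label{sec:prel}

We follow \cite{PP12} for frames and locales. A \emph{coframe} is a complete lattice in which
$s\vee\bigwedge_i t_i=\bigwedge_i(s\vee t_i)$ always holds. The frame of open sets of a space $X$ is written $\Omega(X)$; a meet in it is the interior of the intersection.

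A \emph{sublocale} of a frame $L$ is a subset that is closed under all meets and under the maps $a\to(-)$, $a\in L$. Under inclusion the sublocales form a complete lattice $\Sub(L)$, with top $L$, bottom $\void=\{1\}$, and joins
\[
\bigvee_i S_i=\Bigl\{\,\bigwedge M \Bigm| M\subseteq\bigcup_i S_i\,\Bigr\}
\]
(see \cite[III.3]{PP12}). The \emph{closed} sublocales are the sets $\cl(a)=\{x\in L\mid x\ge a\}$. Thus $\cl(a)=L$ only for $a=0$, and $\cl(a)=\void$ only for $a=1$.

\subsection{Joins of closed sublocales}
The set $\Sc(L)$ of all joins of closed sublocales is a complete lattice with the same joins as $\Sub(L)$. The meet of a family in $\Sc(L)$ is the join of the closed sublocales contained in all its members. \emph{Meets of sublocales will always be taken in $\Sc(L)$.}

We use the following standard form of the join formula:
\begin{equation}\label{eq:join}
a\in\bigvee_i\cl(a_i)\quad\iff\quad a=\bigwedge_i\,(a\vee a_i).
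\end{equation}
The implication from right to left is clear. Conversely, if $a=\bigwedge M$ with $M\subseteq\bigcup_i\cl(a_i)$, then each element of $M$ is above some $a\vee a_i$, whence $a\ge\bigwedge_i(a\vee a_i)\ge a$.

\section{The counterexample}\label{sec:main}

\subsection{A construction of a spatial frame}\label{sub:tree}
Let $X$ be the set of finite sequences in $\N=\{0,1,2,\dots\}$, including the empty one. Write $|s|$ for the length of $s$, and $sk$ for $s$ followed by the number $k$. Call $U\subseteq X$ \emph{open} if, for every $s\in U$,
\begin{enumerate}[label=(T\arabic*)]
\item all initial segments of $s$ are in $U$, and
\item $sk\in U$ for all but finitely many $k\in\N$.
\end{enumerate}
Both conditions are preserved by unions and finite intersections, so this is a topology. Put $L=\Omega(X)$, and for $t\in X$ put
\[
P=\{s\in X\mid s\text{ has no zero entry}\},\qquad
U_t=\{s\in X\mid s\text{ does not begin with }t\}.
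\]
These sets are open: (T1) is clear, and in (T2) there is at most one exceptional $k$. Note that $t\notin U_t$.

\begin{lemma}\label{lem:level}
For every $n\in\N$ we have $\bigvee_{|t|=n}\cl(U_t)=L$.
\end{lemma}

\begin{proof}
Let $V$ be open. By \eqref{eq:join}, we must show that $V$ is the interior $W$ of
\[
\bigcap_{|t|=n}(V\cup U_t)=V\cup\{s\in X\mid |s|<n\}.
\]
Clearly $V\subseteq W$. Otherwise than when $W=V$, the set $W\smallsetminus V$ has a longest element $s$, since all its elements have length less than $n$. By (T2) some $sk$ is in $W$, and by (T1) it is not in $V$. This contradicts the choice of $s$, so $W=V$.
\end{proof}

For $n\in\N$, define
\[
T_n=\bigvee\{\cl(U_t)\mid t\in P,\ |t|=n\}\in\Sc(L).
\]

\begin{proposition}\label{prop:main}
The following hold in $\Sc(L)$:
\begin{enumerate}
\item $\cl(P)\vee T_n=L$ for every $n$\textup;
\item $\bigwedge_n T_n=\void$.
\end{enumerate}
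\end{proposition}

\begin{proof}
(1) If $t\notin P$, then $P\subseteq U_t$, so $\cl(U_t)\subseteq\cl(P)$. Hence $\cl(P)\vee T_n$ contains $\cl(U_t)$ for every $t$ of length $n$, and Lemma~\ref{lem:level} applies.

(2) Given an open set $W\ne X$, we find an $n$ with $\cl(W)\not\subseteq T_n$. Choose $s\notin W$ and put $r=s0$ and $n=|r|$. By (T1) no element of $W$ begins with $r$, so $U_r\in\cl(W)$. Each $t\in P$ of length $n$ differs from $r$, so no sequence begins with both; that is, $U_r\cup U_t=X$. Since $U_r\neq X$, formula \eqref{eq:join} gives $U_r\notin T_n$.
\end{proof}

\begin{theorem}\label{thm:main}
For the countable space $X$ above, $\Sc(\Omega(X))$ is not a coframe.
\end{theorem}

\begin{proof}
Since $P\ne\varnothing$, Proposition~\ref{prop:main} gives
\[
\cl(P)\vee\bigwedge_n T_n=\cl(P)\ne L=\bigwedge_n\bigl(\cl(P)\vee T_n\bigr).\qedhere
\]
\end{proof}

\subsection{What about the original example?}\label{sub:K}
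A frame is \emph{weakly subfit} if each non-zero element has join $1$ with some element other than $1$. Let $B$ be the complete Boolean algebra of regular open subsets of $\R$. Its meets are those of $\Omega(\R)$, and we write $\sqcup$ for its join. The locale used in \cite{Arrieta} is
\[
K=K(\Omega(\R))=\{(U,V)\in\Omega(\R)\times B\mid U\subseteq V\},
\]
in which all meets and joins are componentwise.

For completeness we reprove \cite[Theorem~3.4 and Corollary~3.6]{Arrieta}. The sublocales $R_x$ below and the two properties \eqref{eq:K} are essentially those of \cite[Proposition~3.2]{Arrieta}. What changes is that Boolean distributivity replaces the computation on the real line, and that the meet of the $R_x$ is found directly.

\begin{proposition}
The frame $\Sc(K)$ is weakly subfit and is not a coframe.
\end{proposition}

\begin{proof}
For $x\in\R$, put $m_x=(\R\smallsetminus\{x\},\R)$ and $R_x=\bigvee_I\cl((I,I))$, where $I$ runs over the bounded open intervals containing $x$. We claim that
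\begin{equation}\label{eq:K}
m_x\notin R_x\qquad\text{and}\qquad \cl(m_x)\vee R_x=K.
\end{equation}
The first assertion follows from \eqref{eq:join}, because $m_x\vee(I,I)=1\neq m_x$ for every $I$. For the second, the identity $\cl(a)\vee\cl(b)=\cl(a\wedge b)$ gives
$\cl(m_x)\vee R_x=\bigvee_I\cl((I\smallsetminus\{x\},I))$.
The sets $I\smallsetminus\{x\}$ have empty intersection, $\bigwedge_I I=\varnothing$ in $B$, and $B$ is a coframe, as is every complete Boolean algebra. Hence each $(U,V)\in K$ satisfies
\[
\bigwedge_I\bigl(U\cup(I\smallsetminus\{x\}),\,V\sqcup I\bigr)=(U,V),
\]
and \eqref{eq:join} proves the claim.

If $(U,V)\ne1$ in $K$, then $U\ne\R$, so $(U,V)\le m_x$ for some $x$. Thus every $S\ne\void$ in $\Sc(K)$ contains some $\cl(m_x)$. By \eqref{eq:K} we then have $S\vee R_x=K\ne R_x$, which is weak subfitness. We also have $S\not\subseteq R_x$, so the meet of all the $R_x$ is $\void$. Finally, $d=(\varnothing,\R)$ is non-zero and lies below every $m_x$. Therefore
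\[
\cl(d)\vee\bigwedge_x R_x=\cl(d)\ne K=\bigwedge_x\bigl(\cl(d)\vee R_x\bigr).\qedhere
\]
\end{proof}

\begin{remark}
The frame $\Sc(\Omega(X))$ of Theorem~\ref{thm:main} is weakly subfit as well. Indeed, as in the proof of Proposition~\ref{prop:main}\,(2), any $S\ne\void$ in it contains some $\cl(U_r)$. The sublocale $T=\bigvee\{\cl(U_t)\mid |t|=|r|,\ t\ne r\}$ omits $U_r$ by \eqref{eq:join}, and $S\vee T=\Omega(X)$ by Lemma~\ref{lem:level}.
\end{remark}

\end{document}
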